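\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Splitting immersed warped products\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and Vlachos that an isometric
immersion of a (warped) product into a space form splits if its $s$-nullities
are small. The proof needs no hypothesis on the warping functions.
\end{abstract}

When does an isometric immersion of a product manifold split into immersions
of the factors? Moore \cite{M1} proved that it does in Euclidean space if there
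are as many factors as normal directions and no factor contains a flat open
set. With more room, a product of immersions can be bent together with its
ambient space, so something else has to be assumed.

Dajczer and Vlachos \cite{DV} found a condition that works for products and
warped products $M^n$ in any space form. If $p$ is the codimension, they ask
that the $s$-nullities of do Carmo and Dajczer \cite{CD} satisfy $\nu_s<n-2s$
for $1\le s\le p$. Two factors in codimension at most two had been studied in
\cite{DT1}, and \cite{DT2} is a general reference for the subject.

Earlier decomposition theorems reduce the problem to showing that the second
fundamental form vanishes on vectors tangent to different factors. In \cite{DV}
this takes three steps. A Gram determinant is expanded at a vector of maximal
rank to find a common kernel. A computation in a basis then shows that certain
shape operators annihilate this kernel. These two steps separate the base from
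the fibers. Finally, the Codazzi equation separates the fibers from each other,
provided that the warping functions are pairwise linearly independent.

In this note, one application of the rank--nullity theorem, repeated along a
basis, replaces the first two steps. The third step disappears, because we
split off one fiber at a time instead of splitting off the base. Thus the Gauss
equation at a single point suffices, products and warped products have the same
proof, and the independence hypothesis can be dropped. The theorem of \cite{DV}
on warped products of hypersurfaces then follows by adding up codimensions.

The statements below are those of \cite{DV}, with fewer hypotheses, and the idea
of testing the $s$-nullity on the span of the mixed values of the second
fundamental form is taken from there. The consequences of the Gauss equation
that we use appear already in \cite{DT1}. Grouping all factors but one is a
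familiar device; see \cite[Section 2.1]{T}. Our dimension count is in the spirit
of the Chern--Kuiper inequality \cite{CK} and of Moore's nullity estimate for
flat bilinear forms \cite{M2}. Quoting the latter would shorten the first step
in \cite{DV} but leave the other two. We use neither result.

\section{Preliminaries}

Let $(M_i,g_i)$, $0\le i\le k$, be connected Riemannian manifolds and let
$\rho_1,\dots,\rho_k$ be positive smooth functions on $M_0$. The
\emph{warped product}
$$
M^n=M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k
$$
is the product manifold with the metric $g_0+\sum_{i\ge1}\rho_i^2g_i$. After
multiplying $g_1,\dots,g_k$ by constants, we may and do assume that all $\rho_i$
equal $1$ at some point of $M_0$. We write $TM_i$ for the distribution tangent to
the $i$-th factor.

Let $\Q^m_c$ be the complete simply connected space of constant curvature $c$,
realized for $c\ne0$ as the standard quadric in Euclidean or Lorentzian
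$(m+1)$-space. Take complete submanifolds $N_0,\dots,N_k$ through a point $q$
whose tangent spaces form an orthogonal decomposition of $T_q\Q^m_c$. Suppose
that $N_0$ is totally geodesic, that $N_1,\dots,N_k$ are umbilical with parallel
mean curvature, and that their mean curvature vectors $z_i$ at $q$ lie in
$T_qN_0$ and satisfy $\ip{z_i}{z_j}=-c$ for $i\neq j$. Each $N_i$ has constant
curvature. Put $\sigma_i(y)=1+\ip{y-q}{cq-z_i}$, and let $\Omega\subset N_0$ be
the open set where all $\sigma_i$ are positive. Then
$$
\Psi(y_0,\dots,y_k)=y_0+\sum_{i=1}^k\sigma_i(y_0)(y_i-q)
$$
maps $\Omega\times_{\sigma_1}N_1\times\cdots\times_{\sigma_k}N_k$ isometrically
onto an open subset of $\Q^m_c$; see \cite{N}.

An isometric immersion $f\colon M^n\to\Q^m_c$ is a \emph{warped product of
isometric immersions} if, for some such $\Psi$,
\begin{equation}\label{split}
f=\Psi\circ(f_0\times\cdots\times f_k),
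\end{equation}
where $f_0\colon M_0\to\Omega$ and $f_i\colon M_i\to N_i$ are isometric
immersions with $\rho_i=\sigma_i\circ f_0$. An isometric immersion $f$ of a
Riemannian product $M_1\times\cdots\times M_k$ is an \emph{extrinsic product} in
the following cases.
\begin{itemize}
\item[(i)] $c=0$, and $f=f_1\times\cdots\times f_k$ for an orthogonal
decomposition $\R^m=\R^{m_1}\times\cdots\times\R^{m_k}$ and isometric immersions
$f_i\colon M_i\to\R^{m_i}$.
\item[(ii)] $c\neq0$, and $f=F\circ(f_1\times\cdots\times f_k)$ for isometric
immersions $f_i\colon M_i\to N_i$, where
$F(y_1,\dots,y_k)=\Psi(q,y_1,\dots,y_k)$.
\end{itemize}

The second fundamental form $\alpha$ of $f$ is called \emph{adapted} if
$\alpha(TM_i,TM_j)=0$ for $i\ne j$. Like \cite{DV}, we rely on the following
criterion. It is due to N\"olker \cite{N} for warped products. For Riemannian
products it is due to Moore \cite{M1} if $c=0$, and to Molzan \cite{Mol} and
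Reckziegel \cite{Re} if $c\ne0$.

\begin{proposition}\label{criterion}
An isometric immersion into $\Q^m_c$ of a warped product (respectively, a
Riemannian product) is a warped product of isometric immersions (respectively,
an extrinsic product) if and only if its second fundamental form is adapted.
\end{proposition}

\section{The main lemma}

Let $V$ and $W$ be Euclidean vector spaces of dimensions $n$ and $p$, and let
$\beta\colon V\times V\to W$ be a symmetric bilinear map. For $\xi\in W$ define
$A_\xi\colon V\to V$ by $\ip{A_\xi x}{y}=\ip{\beta(x,y)}{\xi}$. For
$1\le s\le p$, the \emph{$s$-nullity} of $\beta$ is
$$
\nu_s=\max_{L\subset W,\ \dim L=s}\ \dim\bigcap_{\xi\in L}\ker A_\xi .
$$

\begin{lemma}\label{main}
Let $V=V_1\oplus V_2$, and suppose that
\begin{equation}\label{swap}
A_{\beta(x,u)}v=A_{\beta(x,v)}u
\end{equation}
whenever $x$ lies in one of the summands and $u,v$ lie in the other. If
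$\nu_s<n-2s$ for $1\le s\le p$, then $\beta(V_1,V_2)=0$.
\end{lemma}

\begin{proof}
For a subspace $L\subset W$, put
$$
K(L)=\{v\in V_2: A_\xi v=0\ \text{for all}\ \xi\in L\}.
$$
Given $x\in V_1$, let $L'=L+\beta(x,V_2)$ and consider the linear map
$v\mapsto\beta(x,v)$ on $K(L)$. Its image lies in $L'\cap L^\perp$, since
$\ip{\beta(x,v)}{\xi}=\ip{A_\xi v}{x}=0$ for $\xi\in L$. Its kernel lies in
$K(L')$, since $\beta(x,v)=0$ and \eqref{swap} give $A_{\beta(x,u)}v=0$ for all
$u\in V_2$. As $\dim (L'\cap L^\perp)=\dim L'-\dim L$, the rank--nullity theorem
yields
$$
\dim L+\dim K(L)\le\dim L'+\dim K(L').
$$

Start with $L=0$ and repeat this step as $x$ runs through a basis of $V_1$. We
arrive at $S=\operatorname{span}\beta(V_1,V_2)$, and so, with $s=\dim S$,
$$
\dim V_2\le s+\dim K(S).
$$
Thus the common kernel of the $A_\xi$, $\xi\in S$, meets $V_2$ in dimension at
least $\dim V_2-s$. By symmetry, it meets $V_1$ in dimension at least
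$\dim V_1-s$. If $s\geq1$, this gives $\nu_s\ge n-2s$, contrary to the
hypothesis. Hence $S=0$.
\end{proof}

\section{The results}

The $s$-nullities of an isometric immersion $f\colon M^n\to\Q_c^{n+p}$ at a
point are those of $\alpha$ there, the $A_\xi$ being the shape operators. We
consider the condition
\begin{equation}\label{null}
\nu_s<n-2s\quad\text{for}\ 1\le s\le p,\ \text{at every point of}\ M^n.
\end{equation}
It includes the inequality $2p<n$, which we therefore do not list separately.
The next two statements contain Theorems 5 and 6 of \cite{DV}.

\begin{theorem}\label{product}
An isometric immersion $f\colon M^n=M_1\times\cdots\times M_k\to\Q_c^{n+p}$ of
a Riemannian product that satisfies \eqref{null} is an extrinsic product.
\end{theorem}

\begin{theorem}\label{warped}
An isometric immersion
$$
f\colon M^n=M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k\to\Q_c^{n+p}
$$
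that satisfies \eqref{null} is a warped product of isometric immersions,
whatever the warping functions are.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{product} and \ref{warped}]
Fix $i\ge1$ and gather all factors other than $M_i$ into one manifold $B$. Then
$M^n=B\times_{\rho_i}M_i$, where $\rho_i$ is regarded as a function on $B$, and
$\rho_i=1$ in the case of Theorem \ref{product}.

For $X,Y\in TB$ and $U,V\in TM_i$, the curvature tensor of $M^n$ satisfies the
standard identities
\begin{equation}\label{curv}
R(X,Y)U=0=R(U,V)X.
\end{equation}
Indeed, take coordinate vector fields of the two factors and put
$\phi=\log\rho_i$. Then $\nabla_XU=\nabla_UX=(X\phi)U$; see
\cite[Chapter 7]{O}. Hence
$\nabla_X\nabla_YU=(XY\phi+(X\phi)(Y\phi))U$ is symmetric in $X,Y$, and
$\nabla_U\nabla_VX=(X\phi)\nabla_UV$ is symmetric in $U,V$.

Whenever a tangent vector $x$ is orthogonal to $u$ and $v$, the term containing
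$c$ drops out of the Gauss equation, which reads
$$
R(u,v)x=A_{\alpha(x,v)}u-A_{\alpha(x,u)}v.
$$
So \eqref{curv} is precisely \eqref{swap} for $\beta=\alpha$ and the splitting
$TM=TB\oplus TM_i$. Lemma \ref{main} gives $\alpha(TB,TM_i)=0$ at every point.
Since this holds for each $i\ge1$, the form $\alpha$ is adapted, and Proposition
\ref{criterion} applies.
\end{proof}

\begin{example}
The inequality in \eqref{null} has to be strict in Theorem \ref{warped}. The
cylinder over the helicoid,
$$
f(w,t,\theta)=(w,\,t\cos\theta,\,t\sin\theta,\,\theta),\qquad w\in\R^{n-2},
$$
is an isometric immersion of $\R^{n-1}\times_\rho\R$ into $\R^{n+1}$, with
$\rho=\sqrt{1+t^2}$. Its shape operator has rank two, so $\nu_1=n-2$. But
$\alpha(\partial_t,\partial_\theta)\ne0$, and hence $f$ does not split along
these factors.
\end{example}

We finish with the case in which the codimension is the number of factors. The
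following contains Theorem 8 of \cite{DV}, where the curvature of each factor
and each warping function are assumed to be nonconstant on every open set.
One-dimensional manifolds count as having constant curvature.

\begin{theorem}
In Theorem \ref{warped}, suppose that $p=k+1$ and that none of $M_0,\dots,M_k$
has constant sectional curvature. Then $f_0,\dots,f_k$ in \eqref{split} are all
hypersurfaces.
\end{theorem}

\begin{proof}
The codimensions of the $k+1$ immersions $f_i$ add up to $k+1$. None is zero,
for otherwise $M_i$ would be locally isometric to $N_i$, which has constant
curvature. So each equals one.
\end{proof}

\end{document}
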